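\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\upharpoonright}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\GCH}{\textsc{gch}}
\newcommand{\REG}{\textsc{reg}}
\newcommand{\INACC}{\textsc{inacc}}
\newcommand{\tail}{\mathrm{tail}}

\title{The indescribable, ineffable and subtle ideals can be saturated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
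{\renewcommand{\thefootnote}{}\footnotetext{MSC 03E55, 03E35, 03E05. Keywords: saturated ideals, indescribable cardinals, ineffable cardinals, subtle cardinals.}}

\begin{abstract}
If $\kappa$ is measurable and the \GCH\ holds, then for each $n\geq1$ there is a forcing extension in which $\kappa$ is $\Pi^1_n$-indescribable and the $\Pi^1_n$-indescribable ideal on $\kappa$ is $\kappa^+$-saturated. The same is true of the ineffable ideal and of the subtle ideal, and in each case the hypothesis is optimal. This extends theorems of Jech and Woodin, for the nonstationary ideal on the regulars, and of Hellsten, for the weakly compact ideal.
\end{abstract}

\section{Introduction}

An ideal $I$ on a regular uncountable cardinal $\kappa$ is \emph{$\kappa^+$-saturated} if among any $\kappa^+$ many sets outside $I$ there are two whose intersection is outside $I$. Several of the smaller large cardinal notions come with an ideal, because they make sense for subsets of $\kappa$. A set $S\of\kappa$ is \emph{$\Pi^1_n$-indescribable} if whenever $Z\of V_\kappa$ and $\langle V_\kappa,\in,Z\rangle$ satisfies a $\Pi^1_n$ sentence, then so does $\langle V_\beta,\in,Z\cap V_\beta\rangle$ for some $\beta\in S$. A \emph{list} is a sequence $\langle A_\beta\mid\beta<\kappa\rangle$ with $A_\beta\of\beta$, and it \emph{anticipates} $Y$ at $\beta$ if $A_\beta=Y\cap\beta$. The set $S$ is \emph{ineffable} if every list anticipates some set on a stationary subset of $S$. It is \emph{subtle} if for every list and every club $C$ there are $\gamma<\beta$ in $S\cap C$ that \emph{cohere}, meaning that $A_\gamma=A_\beta\cap\gamma$. When $\kappa$ has one of these properties, the subsets of $\kappa$ lacking it form a normal ideal \cite{Levy,Baumgartner}, which is named after the property. This article is concerned with whether these ideals can be saturated.

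Baumgartner, Taylor and Wagon \cite{BTW} showed that too much reflection rules saturation out. The nonstationary ideal is not $\kappa^+$-saturated at a greatly Mahlo cardinal, for example, and neither is the subtle ideal at an ineffable cardinal. There are two earlier results in the positive direction, both starting from a measurable cardinal. Jech and Woodin \cite{JW} showed that the nonstationary ideal restricted to the regular cardinals can be $\kappa^+$-saturated at a Mahlo cardinal. Hellsten \cite{Hellsten} then did the same for the weakly compact ideal, that is, for the $\Pi^1_1$-indescribable ideal. To our knowledge, the problem has remained open for the $\Pi^1_n$-indescribable ideals with $n\geq2$ and for the ineffable and subtle ideals (see \cite{Cody} for a survey of the area). We settle all of these cases.

\begin{main}
Each of the following is equiconsistent with the existence of a measurable cardinal.
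\begin{enumerate}
\item There is a subtle cardinal $\kappa$ whose subtle ideal is $\kappa^+$-saturated.
\item There is an ineffable cardinal $\kappa$ whose ineffable ideal is $\kappa^+$-saturated.
\item There is a $\Pi^1_n$-indescribable cardinal $\kappa$ whose $\Pi^1_n$-indescribable ideal is $\kappa^+$-saturated. Here $n\geq1$ is any fixed natural number.
\end{enumerate}
\end{main}

The lower bounds come from Kunen's theorem \cite{Kunen} that a cardinal $\kappa$ carrying a normal $\kappa^+$-saturated ideal is measurable in an inner model. For the upper bounds, we show that if $\kappa$ is measurable and the \GCH\ holds, as it does in $L[U]$, then each statement holds of $\kappa$ in a forcing extension that preserves cofinalities and the \GCH. Any such forcing has to destroy some instances of diamond, for the following well known reason.

\begin{observation}\label{diamond}
If $I$ is a $\kappa^+$-saturated ideal on $\kappa$ containing the bounded sets, then no list anticipates every subset of $\kappa$ on a set outside $I$.
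\end{observation}

\begin{proof}
A list can anticipate two different sets at only boundedly many common points, and there are at least $\kappa^+$ many sets to anticipate.
\end{proof}

Our method comes from the proof of D\v zamonja and Hamkins \cite{DH}, continuing work of Woodin and of Hauser \cite{HauserDiamond}, that $\Diamond_\kappa(\REG)$ can fail at a strongly unfoldable cardinal. They perform every step of their iteration $\kappa^+$ many times over. When one coordinate obstructs a master condition, they trade it for an interchangeable one, and they lift the embedding through the rearranged generic filter. We shall add objects called guards, each of which destroys the large cardinal property of a given set. Alongside them we add $\kappa^+$ many decoys, which are added by the very same forcing but destroy nothing. When a guard is in the way, we trade it for a decoy.

Several other ideas are borrowed. The plan of forcing indiscriminately below $\kappa$, and selectively at $\kappa$, is that of \cite{JW,Hellsten}. The construction of a master filter by successive approximations goes back to Magidor \cite{Magidor}. Controlling $\Sigma^1_n$ truth by generic codes with alternating quantifiers is an idea of Hauser \cite{HauserOrder}. The trees that we use for this purpose are of the kind familiar from Ash and Knight \cite{AK}, and the way we code them is akin to that of L\"ucke \cite{Lucke}.

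\section{Iterations with Guards}

The three constructions use the same kind of forcing and the same source of saturation, and this section develops both. Inaccessible always means strongly inaccessible, and $\INACC$ is the class of these cardinals. We use the facts from \cite{Baumgartner} that subtle and ineffable cardinals are Mahlo, and that a set $X$ is subtle, or ineffable, if and only if $X\cap\INACC$ is. Standard facts about Easton iterations and the lifting of embeddings can be found in \cite{Cummings}.

Fix for now a Mahlo cardinal $\alpha$ with $2^\alpha=\alpha^+$. A \emph{sequence} will be a function from an ordinal at most $\alpha$ into $V_\alpha$. We write $\hat s=\{\gamma\mid s(\gamma)\neq0\}$, and call $s$ \emph{unbounded} if $\hat s$ is unbounded in the length of $s$. A sequence is \emph{exposed} if it is unbounded and its length is an inaccessible cardinal below $\alpha$. Each step of our forcing adds a sequence of length $\alpha$ by initial segments, while avoiding certain exposed sequences. This generalizes the diamond killing poset of \cite{DH}.

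\begin{definition}
We define nodes, and posets $\Q(B)$, by simultaneous recursion. A \emph{node} $a$ consists of a label in $H(\alpha^+)$, a support $\bar a$ and a ban $\dot F_a$. The \emph{support} is a small set of previously defined nodes, where a set $B$ of nodes is \emph{closed} if $\bar b\of B$ for all $b\in B$, and \emph{small} if it is closed and has size at most $\alpha$. The \emph{ban} is a set of pairs $(s,p)$ with $s$ exposed and $p\in\Q(\bar a)$, regarded as a name for a set of exposed sequences.

If $B$ is closed, a condition in $\Q(B)$ is a function $p$ that assigns sequences of length less than $\alpha$ to fewer than $\alpha$ many nodes of $B$, subject to one requirement. For each $a\in\dom(p)$, the restriction $p\res\bar a$ is a condition in $\Q(\bar a)$ and forces that no initial segment of $p(a)$, proper or not, is in $\dot F_a$. Conditions are ordered by coordinatewise extension.
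\end{definition}

\begin{lemma}\label{criterion}
Let $r$ assign sequences of length less than $\alpha$ to fewer than $\alpha$ many nodes of a closed set $B$. Then $r\in\Q(B)$, provided that for every $a\in\dom(r)$ and every exposed initial segment $s$ of $r(a)$, one of the following holds.
\begin{enumerate}
\item Some $p\in\Q(B)$ that $r$ extends coordinatewise has $s\of p(a)$.
\item If $r\res\bar a$ is a condition, then it forces $s\notin\dot F_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check the requirement at $a$ by induction on nodes. If it holds at the nodes in $\bar a\cap\dom(r)$, then $r\res\bar a$ is a condition. In case 1 this condition extends $p\res\bar a$, so in either case it forces $s\notin\dot F_a$.
\end{proof}

\begin{lemma}\label{basic}
Let $B$ be closed.
\begin{enumerate}
\item A condition remains a condition if we add coordinates with empty sequences, pad its sequences with zeros, or append one value to them.
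\item If $B_0\of B$ is closed, then $\Q(B_0)$ is a complete suborder of $\Q(B)$, and $p\mapsto p\res B_0$ is a projection.
\item For $\gamma<\alpha$, the conditions whose sequences all have length greater than $\gamma$ form a dense ${\leq}\gamma$-closed set. So $\Q(B)$ adds no new sequences of length less than $\alpha$.
\item $\Q(B)$ is $\alpha^+$-c.c., and it has size at most $\alpha$ if $B$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement is an application of case 1 of Lemma~\ref{criterion}. The operations in statement 1 create no new exposed initial segments. For statement 2, if $q\leq p\res B_0$ in $\Q(B_0)$, then $q\cup p\res(B\setminus B_0)$ is a condition. For statement 3, take the coordinatewise union of a descending chain of length at most $\gamma$. A sequence in the union that occurs in no term of the chain has length greater than $\gamma$ and of cofinality at most $\gamma$, so it is not exposed. For statement 4, two conditions that agree on their common domain have their union as a common extension, and the $\Delta$-system lemma applies because $\alpha^{<\alpha}=\alpha$.
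\end{proof}

A generic filter $g\of\Q(B)$ gives for each $a\in B$ a sequence $x_a$ of length $\alpha$ with no initial segment in $F_a$. By statement 1, each $x_a$ is unbounded, and $\hat x_a\neq\hat x_b$ when $a\neq b$. We write $g\res B_0$ for $g\cap\Q(B_0)$.

A \emph{name over $B$} is a subset of $V_\alpha\times\Q(B)$, viewed as a name for a subset of $V_\alpha$. By the chain condition, every name for a subset of $V_\alpha$ is equivalent to a name over a small set. Names over small sets lie in $H(\alpha^+)$, and hence so do all nodes. Since $V_\alpha$ does not change, a condition forces a first-order statement about $V_\alpha$ and some names over $B$ exactly when its restriction to $B$ does so in $\Q(B)$. When we specify a ban by describing the banned sequences, we mean the set of all $(s,p)$ such that $p$ forces $s$ to fit the description.

An injective map $e$ from a closed set $B$ into the nodes acts on conditions and names by relabelling coordinates. It is an \emph{embedding} if for each $a\in B$ the node $e(a)$ has support $e[\bar a]$ and ban $e(\dot F_a)$. In this case $e[B]$ is closed, and by induction on nodes $e$ is an isomorphism of $\Q(B)$ with $\Q(e[B])$. Embeddings need not preserve labels, and this is what will allow us to trade coordinates.

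\begin{definition}
A \emph{system} is a closed set $\A$ of nodes, some of which are designated as \emph{guards}. Each guard $a$ is either \emph{genuine} or a \emph{decoy}, and it carries a name $\dot X_a$ over $\bar a$ for a subset of $\alpha$. We require that for every small $B\of\A$ and every name $\dot X$ over $B$ for a subset of $\alpha$, there is a genuine guard with support $B$ and name $\dot X$. A closed set $A\of\A$ is \emph{rich} if it contains every node of $\A$ whose support is contained in $A$, except possibly for genuine guards.
\end{definition}

Each of our systems will be the least set of nodes closed under a short list of rules. It is understood that every rule produces $\alpha^+$ many copies of its node, and that the label records the number of the copy along with all the data mentioned in the rule. So we can always find a \emph{fresh} copy, one that avoids any $\alpha$ many nodes already in use. The resulting system $\A_\alpha$ has size $\alpha^+$ and depends only on $H(\alpha^+)$.

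For the rest of the article, assume that the \GCH\ holds in $V$ and that $U$ is a normal measure on $\kappa$. Given the rules for a system, let $\P$ be the Easton support iteration of length $\kappa$ that forces with $\Q(\A_\alpha)$ at each Mahlo cardinal $\alpha$, the system being computed in the extension reached so far. By Lemma~\ref{basic} and the usual factoring arguments, $\P$ has size $\kappa$, is $\kappa$-c.c., and preserves cofinalities and the \GCH. The forcing after stage $\alpha$ does not change $V_{\alpha+1}$. Let $G\of\P$ be generic, let $W=V[G]$, and let $\A=\A_\kappa$, as computed in $W$. Our final model will be an extension of $W$ by $\Q(A)$ for a rich set $A\of\A$. By Lemma~\ref{basic}, this too preserves cofinalities and the \GCH.

\begin{lemma}\label{lift}
If $g\of\Q(\A)$ is $W$-generic, then in $W[g]$ the ultrapower by $U$ lifts to an embedding $j:W\to N$, where $N$ is closed under $\kappa$-sequences in $W[g]$.
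\end{lemma}

\begin{proof}
Let $j:V\to M$ be the ultrapower. Since $\P$ is $\kappa$-c.c., $M[G]$ is closed under $\kappa$-sequences in $W$, so it computes the same system $\A$. Thus $j(\P)$ factors as $\P*\dot\Q(\A)*\dot\P_\tail$. Since $\Q(\A)$ is $\kappa^+$-c.c., $M[G][g]$ is closed under $\kappa$-sequences in $W[g]$. In $M[G][g]$, the poset $\P_\tail$ has a dense ${\leq}\kappa$-closed subset and $j(\kappa)$ many maximal antichains, and $j(\kappa)$ has size $\kappa^+$ in $V$. We may therefore meet these antichains one at a time to build a generic filter $G_\tail\in W[g]$. Take $N=M[G][g][G_\tail]$.
\end{proof}

We fix a name for $G_\tail$, so that $j$ and $N$ may be mentioned in the forcing language of $\Q(\A)$. Note that $N$ and $W[g]$ have the same $V_{\kappa+1}$. Conditions in $j(\Q(B))$ are always understood to force over $N$, and they add no subsets of $V_\kappa$.

Suppose that $B\of\A$ is small and that $h\in W[g]$ is $W$-generic for $\Q(B)$. It need not be $g\res B$. A \emph{master condition} for $h$ is a condition $q\in j(\Q(B))$ below $j(p)$ for all $p\in h$. This just says that $q(j(a))$ extends $x_a^h$ for each $a\in B$. Such a condition forces the image under $j$ of every statement true in $W[h]$. In particular, it forces $j(\dot Z)\cap V_\kappa=\dot Z^h$ for each name $\dot Z$ over $B$, and it forces $\kappa\in j(\dot C)$ whenever $\dot C^h$ is club.

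\begin{lemma}\label{master}
With $B$ and $h$ as above, let $B_0\of B$ be closed and let $q$ be a master condition for $h\res B_0$. Given values $v_a\in V^N_{j(\kappa)}$ for $a\in B\setminus B_0$, extend $q$ to $q'$ by setting $q'(j(a))=x^h_a\cat\langle v_a\rangle$. Suppose that for each $a\in B\setminus B_0$, if $q'\res j(\bar a)$ is a condition, then it forces $x^h_a\notin j(\dot F_a)$. Then $q'$ is a master condition for $h$.
\end{lemma}

\begin{proof}
The function $q'$ is in $N$ by closure, and it extends $q$ and each $j(p)$ for $p\in h$ coordinatewise. Apply Lemma~\ref{criterion} in $N$. The only exposed initial segments not covered by case 1 are the sequences $x^h_a$ for $a\in B\setminus B_0$, and these are covered by case 2.
\end{proof}

Now return to $g$ itself, and suppose that a value $v_a\in V^N_{j(\kappa)}$ has been assigned to every node of $\A$, by means of fixed names. A condition $q\in j(\Q(B))$ is \emph{safe for $B$} if $q(j(a))$ extends $x_a\cat\langle v_a\rangle$ for every $a\in B$, and $q$ forces $\kappa\notin j(\dot X_a)$ for every genuine guard $a\in B$. The assignment is \emph{adequate} if the following is forced for each node $a$:
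\begin{quote}
Suppose that $q$ is safe for $\bar a$, and that if $a$ is a genuine guard, then $q$ also forces $\kappa\notin j(\dot X_a)$. Then $q$ forces $x_a\notin j(\dot F_a)$.
\end{quote}

\begin{lemma}\label{saturation}
Suppose that there is an adequate assignment. Then there are in $W$ an increasing sequence $\langle B_\xi\mid\xi<\kappa^+\rangle$ of small sets with rich union $A$, and names for a descending sequence of conditions $q_\xi$ safe for $B_\xi$, with the following properties. Here $H=g\res A$.
\begin{enumerate}
\item There is in $W[g]$ an ultrafilter $\U\supseteq U$ on $P(\kappa)^{W[H]}$ such that, for names $\dot X$ over small subsets of $A$, we have $\dot X^H\in\U$ if and only if some $q_\xi$ forces $\kappa\in j(\dot X)$.
\item In $W[H]$, the collection $I$ of those $X\of\kappa$ that the quotient forcing $\Q(\A)/H$ forces to be outside $\dot\U$ is a proper $\kappa^+$-saturated ideal.
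\item Every $X\in I$ has the form $\dot X_a^H$ for a genuine guard $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in $W$. Let $\langle(a_\xi,\dot X_\xi)\mid\xi<\kappa^+\rangle$ enumerate, each unboundedly often, the pairs consisting of a node of $\A$ and a name over a small subset of $\A$ for a subset of $\kappa$. We keep all sequences in the conditions $q_\xi$ longer than $\kappa$. Begin with $B_0$ and $q_0$ empty, and take unions at limit stages. The union of the conditions is a safe condition, by the closure of $N$ and Lemma~\ref{basic}(3) in $N$.

At stage $\xi$, we add $a_\xi$ to $B_\xi$ if it is not yet present, if $\bar a_\xi\of B_\xi$, and if either
\begin{itemize}
\item $a_\xi$ is not a genuine guard, or
\item the trivial condition of $\Q(\A)$ forces that $\dot q_\xi$ forces $\kappa\notin j(\dot X_{a_\xi})$.
\end{itemize}
Otherwise $B_{\xi+1}=B_\xi$. By adequacy and Lemma~\ref{master}, it is forced that $\dot q_\xi$ extends to a condition safe for $B_{\xi+1}$. Let $\dot q_{\xi+1}$ name such a condition, chosen to decide whether $\kappa\in j(\dot X_\xi)$ if $\dot X_\xi$ is a name over $B_{\xi+1}$. Every small subset of $A$ is contained in some $B_\xi$, so $A$ is rich.

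Use the equivalence in statement 1 to define $\U$. Every equality or inclusion between sets in $W[H]$ is forced by a condition in some $g\res B_\xi$, for which $q_\xi$ is a master condition. So the definition does not depend on the name, and $\U$ is a filter extending $U$. It is an ultrafilter because every name is eventually decided.

For statement 2, the quotient is $\kappa^+$-c.c.\ because $\Q(\A)$ is. Given $\kappa^+$ many sets outside $I$, choose for each a condition forcing it into $\dot\U$. Two of these conditions are compatible, and the corresponding sets have intersection outside $I$.

For statement 3, let $X=\dot X^H\in I$. Some $p\in H$ forces in $\Q(\A)$ that $\dot X\notin\dot\U$, and we may take both $p$ and $\dot X$ to be over a small set $B\of A$. Modify $\dot X$ so that it names the empty set when $p$ is not in the generic filter. Now the trivial condition forces $\dot X\notin\dot\U$, and therefore it forces that $\dot q_\xi$ forces $\kappa\notin j(\dot X)$, for all large enough $\xi$. Any genuine guard with support $B$ and name $\dot X$ is then added when it next comes up.
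\end{proof}

We keep the notation of Lemma~\ref{saturation} from now on. For each large cardinal property, it remains to design a system with an adequate assignment and to prove two things in $W[H]$: that a genuine guard $a\in A$ deprives $X_a$ of the property, and that every set outside $I$ has the property. It then follows that $\kappa$ has the property and that $I$ is exactly the associated ideal. Note that if $S\notin I$, then we may choose $g$ extending $H$ so that $S\in\U$.

\section{Warming Up with Subtle Sets}

The subtle ideal needs no decoys, only a large supply of interchangeable coordinates. A guard $a$ will add a list, namely $L_a(\beta)=x_a(\beta)\cap\beta$.

\begin{definition}
The \emph{subtle system} is generated by the following rules.
\begin{enumerate}
\item For every small set $B$ of its nodes and every name $\dot X$ over $B$ for a subset of $\alpha$, there are genuine guards with support $B$, name $\dot X$ and empty ban.
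\item Every guard $a$ has \emph{sieves}, with support $\bar a\cup\{a\}$. A sieve bans an exposed sequence $s$ of length $\beta\in X_a$ if $L_a(\beta)$ is bounded in $\beta$, or if $L_a(\gamma)=L_a(\beta)\cap\gamma$ for some $\gamma\in X_a\cap\beta$ such that $s\res\gamma$ is exposed.
\item Every guard $a$ has \emph{escapes}, with support $\bar a\cup\{a\}$. An escape bans an exposed sequence $s$ of length $\beta\in X_a$ if $\hat s=L_a(\beta)$.
\end{enumerate}
\end{definition}

An escape is essentially the diamond killing poset for the list $L_a$.

\begin{theorem}\label{subtle}
With the subtle system, $\kappa$ is subtle in $W[H]$ and its subtle ideal is the $\kappa^+$-saturated ideal $I$.
\end{theorem}

\begin{proof}
The assignment $v_a=0$ is adequate, because the sieves and escapes of $a$ ban nothing of length $\kappa$ when $\kappa\notin j(X_a)$.

Let $a\in A$ be a guard. By richness it has a sieve $b\in A$. If $C$ is the club of limit points of $\hat x_b$, then no two points of $X_a\cap\INACC\cap C$ cohere for the list $L_a$. So $X_a$ is not subtle.

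Now suppose that $S\notin I$, and let $\vec A$ be a list and $C$ a club in $W[H]$. Choose $g$ with $S\in\U$. Choose $\xi$ so that the three objects have names over $B_\xi$ and $q_\xi$ forces $\kappa\in j(\dot S)$. Strengthen $q_\xi$ to a condition $q\in j(\Q(B_\xi))$ deciding the $\kappa$th entry of the image of $\vec A$, say as $Y\of\kappa$. Then $Y=\dot Y^g$ for a name $\dot Y$ over some small $B$ with $B_\xi\of B\of\A$. The set $B$ may contain guards that are not in $A$.

We claim that $q$ nevertheless extends to a master condition $q'$ for $g\res B$. Each guard $a\in B\setminus B_\xi$ has $\kappa^+$ many escapes, so it has one, $z$, outside $B$. Apply Lemma~\ref{master} with the value $\hat x_z$ at $a$, and with the value $0$ at the other new nodes. The sieves and escapes of guards in $B_\xi$ cause no trouble, since $q$ is safe. So consider a new guard $a$, whose list now has the entry $\hat x_z$ at $\kappa$.

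If $b\in B$ is an escape of $a$, then $\hat x_b\neq\hat x_z$, so $x_b$ is not banned. Suppose that $b\in B$ is a sieve of $a$. The entry $\hat x_z$ is unbounded in $\kappa$. If $\gamma\in X_a$ and $x_b\res\gamma$ is exposed, then $L_a(\gamma)$ is unbounded in $\gamma$. It follows that $L_a(\gamma)\neq\hat x_z\cap\gamma$, for otherwise $x_z\res\gamma$ would be exposed and banned. So again $x_b$ is not banned, and the claim is proved.

The condition $q'$ forces that $\kappa\in j(\dot S)\cap j(\dot C)$ and that the image of $\vec A$ anticipates $j(\dot Y)$ at $\kappa$. Since $q'$ is a master condition, $\vec A$ must anticipate $Y$ at some $\gamma\in S\cap C$. But then $q$ forces that $\gamma$ and $\kappa$ are two points of $j(\dot S)\cap j(\dot C)$ that cohere. Since $q$ is a master condition for $g\res B_\xi$, two points of $S\cap C$ cohere for $\vec A$. So $S$ is subtle.
\end{proof}

\section{The Main Theorem}

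In the preceding proof it did not matter that $Y$ might lie outside the final model. For ineffability this matters, and we shall need to find a copy of $Y$ in $W[H]$. This is the purpose of the decoys.

\begin{definition}
The \emph{ineffable system} is generated by the following rules, in which $B$ is any small set of its nodes and $\dot X,\dot Y$ are any names over $B$ for subsets of $\alpha$.
\begin{enumerate}
\item There are genuine guards with support $B$, name $\dot X$ and empty ban. For each $Z\of\alpha$ in the ground model there are also decoy guards with support $B$, name $\dot X$ and empty ban, which are said to \emph{protect} $Z$.
\item Let $a\in B$ be a guard. If $a$ protects $Z$, assume that $\Q(B)$ forces $\dot Y\neq Z$. Then there are \emph{killers of $\dot Y$ for $a$}, with support $B$. They ban all exposed sequences of length $\beta$ whenever $\beta\in X_a$ and $L_a(\beta)=Y\cap\beta$.
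\end{enumerate}
If $b$ is a killer, we write $\dot Y_b$ for the name that it kills.
\end{definition}

\begin{theorem}\label{ineffable}
With the ineffable system, $\kappa$ is ineffable in $W[H]$ and its ineffable ideal is the $\kappa^+$-saturated ideal $I$.
\end{theorem}

\begin{proof}
Let $v_a=Z$ if $a$ protects $Z$, and $v_a=0$ for all other nodes. To see that this is adequate, let $b$ be a killer for $a$ and let $q$ be safe for $\bar b$. If $a$ is genuine, then $q$ forces $\kappa\notin j(\dot X_a)$. If $a$ protects $Z$, then $q$ forces that $L_{j(a)}(\kappa)=Z$, which is different from $Y_b=j(\dot Y_b)\cap\kappa$. Either way, nothing of length $\kappa$ is banned.

Let $a\in A$ be a genuine guard. By richness, every $Y\of\kappa$ in $W[H]$ has a name with a killer $b\in A$ for $a$. The list $L_a$ does not anticipate $Y$ at any limit point of $\hat x_b$ in $X_a\cap\INACC$. So $X_a$ is not ineffable.

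Now suppose that $S\notin I$, and that a condition $p\in H$ forces the list $\vec A$ to anticipate no set on a stationary subset of $S$. Choose $g$ with $S\in\U$. Choose $\xi$ so that $p$ and the names for $S$ and $\vec A$ are over $B_\xi$ and $q_\xi$ forces $\kappa\in j(\dot S)$. As before, let $q\leq q_\xi$ in $j(\Q(B_\xi))$ decide the $\kappa$th entry of the image of $\vec A$ as $Y=\dot Y^g$, where $\dot Y$ is a name over a small set $B$ with $B_\xi\of B\of\A$.

\emph{We first copy $B$ into $A$}, working in $W$. Since $B$ and $\Q(B)$ have size at most $\kappa$, only $\kappa$ many sets in $W$ are possible values of names $\dot Y_b$ with $b\in B$. Fix $Z^*\of\kappa$ in $W$ that is not among them. Define an embedding $e:B\to A$ that is the identity on $B_\xi$, by treating the remaining nodes one at a time, each after its support. We always choose a fresh node with support $e[\bar a]$.
\begin{itemize}
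\item A guard $a$ goes to a decoy with name $e(\dot X_a)$. This decoy protects the same set as $a$ if $a$ is a decoy, and it protects $Z^*$ if $a$ is genuine.
\item A killer $b$ for $a$ goes to a killer of $e(\dot Y_b)$ for $e(a)$. There is such a killer, because a set protected by $e(a)$ is either protected by $a$ or equal to $Z^*$.
\end{itemize}
All these nodes are in $A$ by richness. By the choice of $p$, there is a name $\dot C$ over a small set $B'$, with $e[B]\of B'\of A$, such that $p$ forces $\dot C$ to be a club and $\vec A$ not to anticipate $e(\dot Y)$ at any point of $\dot S\cap\dot C$.

\emph{Next we copy $B'$ back.} Still in $W$, extend $e^{-1}$ to an embedding $f:B'\to\A$ in the same manner, but sending every new guard to a genuine guard. For each guard $a\in B'$, the guard $f(a)$ is either genuine or protects the same set as $a$. So the killers can again be copied. Let
\[
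h=\{r\in\Q(B')\mid f(r)\in g\}.
\]
This filter is $W$-generic and belongs to $W[g]$. It agrees with $g$ on $B_\xi$, so it contains $p$, and $e(\dot Y)^h=\dot Y^g=Y$.

\emph{Finally we find a master condition for $h$.} Choose $v\of\kappa$ different from $\dot Y_b^h$ for all killers $b\in B'$. Apply Lemma~\ref{master} to $q$, with the value $v$ at every node of $B'\setminus B_\xi$. A killer for a guard in $B_\xi$ bans nothing of length $\kappa$, by the argument for adequacy. A killer for any other guard bans nothing of length $\kappa$, by the choice of $v$. So $q$ extends to a master condition $q'$ for $h$.

This condition forces that $\kappa\in j(\dot S)\cap j(\dot C)$ and that the $\kappa$th entry of the image of $\vec A$ is $Y=j(e(\dot Y))\cap\kappa$. But $q'\leq j(p)$, and $j(p)$ forces that there is no such point. This contradiction shows that $S$ is ineffable.
\end{proof}

We turn to indescribability, and fix $n\geq1$. The difference between a genuine guard and a decoy must now be a $\Pi^1_n$ property, and it must be invisible to anything simpler. For sequences $x$ and $y$ of length $\alpha$, write $y\lhd x$ if $y$ is unbounded and $y\res\beta\in x(\beta)$ whenever $y\res\beta$ is exposed. This relation is first-order over $V_\alpha$. Let $\varphi_0(x)$ be always true, and let
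\[
\varphi_{k+1}(x)\iff\text{no $y\lhd x$ satisfies $\varphi_k(y)$}.
\]
Thus $\varphi_k$ is $\Pi^1_k$ for $k\geq1$. Call an exposed sequence $s$ of length $\beta$ \emph{good} if $\beta$ is Mahlo, $s$ maps into $V_\beta$, and $\varphi_n(s)$ holds over $V_\beta$.

\begin{definition}
In the \emph{indescribable system}, every node has a \emph{rank} $k\leq n$, and every node, guard or not, is either genuine or a decoy. The rules are as follows.
\begin{enumerate}
\item For every small set $B$ of its nodes and every name $\dot X$ over $B$ for a subset of $\alpha$, there are both genuine and decoy guards with support $B$ and name $\dot X$. They have rank $n$, and they ban the good sequences whose length is in $X$.
\item A node $c$ of rank $k\geq1$ has decoy \emph{children} if $k\geq2$, and it has genuine children if $c$ is a decoy. These have rank $k-1$ and support $\bar c\cup\{c\}$, and they are not guards. They ban an exposed sequence $s$ of length $\beta$ if $s\notin x_c(\beta)$.
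\end{enumerate}
\end{definition}

So all nodes of rank $0$ are genuine, and a node of positive rank is genuine exactly when it has no genuine child. A rich set contains all children of its members. The next three lemmas concern this system at an arbitrary Mahlo cardinal $\alpha$ with $2^\alpha=\alpha^+$.

\begin{lemma}\label{exact}
Let $A\of\A_\alpha$ be rich. Then the following hold after forcing with $\Q(A)$.
\begin{enumerate}
\item The cardinal $\alpha$ is Mahlo.
\item If $a\in A$, then $y\lhd x_a$ if and only if $y=x_b$ for a child $b$ of $a$.
\item If $a\in A$ has rank $k$, then $\varphi_k(x_a)$ holds if and only if $a$ is genuine.
\item If $a\in A$ is a genuine guard, then $X_a$ is not $\Pi^1_n$-indescribable.
\end{enumerate}
\end{lemma}

\begin{proof}
The ban on a child $b$ of $a$ ensures that $x_b\lhd x_a$. We prove the converse together with statement 1. Suppose that $p_0$ forces $\dot C$ to be club and $\dot y$ to be an unbounded sequence of length $\alpha$, different from $x_b$ for every child $b$ of $a$. (For statement 1 alone, ignore $\dot y$.) We may assume that $a\in\dom(p_0)$, and that all sequences in $p_0$ have the same successor length $\delta_0$.

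We build a descending chain of conditions $p_i$, all sequences in $p_i$ having a common length $\delta_i$. Given $p_i$, use Lemma~\ref{basic} to find $p_{i+1}$ and ordinals $\delta_i<\gamma<\delta_{i+1}$, with $\delta_{i+1}$ a successor, such that
\begin{itemize}
\item the parent of each child in $\dom(p_i)$ is in $\dom(p_{i+1})$;
\item $p_{i+1}$ decides $\dot y\res\gamma$, and the decided value differs from $p_{i+1}(b)\res\gamma$ for each child $b$ of $a$ in $\dom(p_i)$;
\item $p_{i+1}$ forces that the interval $[\delta_i,\gamma)$ contains a point of $\dot C$ and a point where $\dot y$ is nonzero.
\end{itemize}
At a limit stage take the coordinatewise union, which is a condition by Lemma~\ref{criterion} unless $\delta_i$ is inaccessible. Since $\alpha$ is Mahlo, we reach a first stage at which $\beta=\delta_i$ is inaccessible. The earlier lengths form a club in $\beta$ without inaccessibles, so $\beta$ is not Mahlo. Let $p$ be the union at this stage, and for $c\in\dom(p)$ put
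\[
q(c)=p(c)\cat\bigl\langle\{p(b)\mid b\in\dom(p)\text{ is a child of }c\}\bigr\rangle .
\]
Then $q$ is a condition by Lemma~\ref{criterion}. Indeed, no sequence of length $\beta$ is good, so the guards ban none, and the sequence $p(b)$ of each child has been placed in $x_c(\beta)$ for its parent $c$. The condition $q$ forces that $\beta\in\dot C$, that $\dot y\res\beta$ is exposed, and that $\dot y\res\beta\notin x_a(\beta)$. This proves statements 1 and 2.

Statement 3 follows from statement 2 by induction on $k$. For statement 4, consider the assertion that the class of ordinals is Mahlo, that $x_a$ is an unbounded sequence defined on all ordinals, and that $\varphi_n(x_a)$. It is $\Pi^1_n$ and true over $V_\alpha$. If it reflects to $\beta$, then $x_a\res\beta$ is good, and since this sequence is not banned, $\beta\notin X_a$.
\end{proof}

For $1\leq k\leq n$, call an embedding between subsets of $\A_\alpha$ \emph{$k$-faithful} if it preserves rank, takes decoys of rank at most $k$ to decoys, and takes genuine nodes of rank less than $k$ to genuine nodes. Such a map may trade a genuine node of rank $k$ for a decoy. If $k\geq2$, its inverse is $(k-1)$-faithful.

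\begin{lemma}\label{extend}
Suppose that $B\of B_1$ are small subsets of $\A_\alpha$ and that $A'$ is rich. Then every $k$-faithful embedding $e:B\to A'$ extends to a $k$-faithful embedding of $B_1$ into $A'$.
\end{lemma}

\begin{proof}
Treat the new nodes one at a time, each after its support, and always choose fresh images. Send a guard $a$ to a decoy guard with support $e[\bar a]$ and name $e(\dot X_a)$. Send a child $b$ of $c$ to a child of $e(c)$, as follows. If $b$ is a decoy or has rank at least $k$, then $c$ has rank at least $2$, and we send $b$ to a decoy. Otherwise $b$ is genuine of rank less than $k$. Then $c$ is a decoy of rank at most $k$, so $e(c)$ is a decoy, and we send $b$ to one of its genuine children. All the images are in $A'$ by richness.
\end{proof}

\begin{lemma}\label{transfer}
Let $A$ and $A'$ be rich, let $B\of A$ be small, and let $e:B\to A'$ be $k$-faithful. Suppose that $p\in\Q(B)$, that $\dot Z$ is a finite tuple of names over $B$, and that $\psi$ is $\Sigma^1_k$. If some extension of $p$ in $\Q(A)$ forces $\psi(\dot Z)$ over $V_\alpha$, then some extension of $e(p)$ in $\Q(A')$ forces $\psi(e(\dot Z))$ over $V_\alpha$.
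\end{lemma}

\begin{proof}
We use induction on $k$. Write $\psi(Z)$ as $\exists Y\,\neg\chi(Z,Y)$, where $\chi$ is first-order if $k=1$ and $\Sigma^1_{k-1}$ otherwise. There are a small $B_1$ with $B\of B_1\of A$, a condition $q\leq p$ in $\Q(B_1)$ and a name $\dot Y$ over $B_1$, such that $q$ forces $\neg\chi(\dot Z,\dot Y)$ in $\Q(A)$. By Lemma~\ref{extend}, we may assume that $e$ is defined and $k$-faithful on $B_1$.

It suffices to show that $e(q)$ forces $\neg\chi(e(\dot Z),e(\dot Y))$ in $\Q(A')$. If $k=1$, this holds because the statement is first-order and $e$ is an isomorphism of $\Q(B_1)$ with $\Q(e[B_1])$. Suppose that $k\geq2$, and that some extension of $e(q)$ forces $\chi(e(\dot Z),e(\dot Y))$. The induction hypothesis, applied to the $(k-1)$-faithful embedding $e^{-1}$, gives an extension of $q$ in $\Q(A)$ forcing $\chi(\dot Z,\dot Y)$. This is a contradiction.
\end{proof}

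\begin{theorem}\label{indescribable}
With the indescribable system, $\kappa$ is $\Pi^1_n$-indescribable in $W[H]$ and its $\Pi^1_n$-indescribable ideal is the $\kappa^+$-saturated ideal $I$.
\end{theorem}

\begin{proof}
For every node $a$, let $v_a$ be the set of all functions from $\kappa$ to $V_\kappa$ in $N$. We check adequacy. If $a$ is a child of $c$, then $x_a\in v_c$, so $x_a$ is not banned. If $a$ is a genuine guard, then nothing of length $\kappa$ is banned when $\kappa\notin j(X_a)$. If $a$ is a decoy guard, then $\varphi_n(x_a)$ fails in $W[g]$, by Lemma~\ref{exact} for the rich set $\A$. It therefore fails in $N$, which has the same $V_{\kappa+1}$. So $x_a$ is not good in $N$, and it is not banned.

Lemma~\ref{saturation} thus applies, and by Lemma~\ref{exact}(4) no set in $I$ is $\Pi^1_n$-indescribable in $W[H]$. For the converse, suppose that $\langle V_\kappa,\in,Z\rangle$ satisfies a $\Pi^1_n$ sentence $\sigma$ in $W[H]$, and let
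\[
R=\{\beta<\kappa\mid\langle V_\beta,\in,Z\cap V_\beta\rangle\models\sigma\}.
\]
Choose $p\in H$ forcing $\sigma(\dot Z)$ in $\Q(A)$, and choose $\xi$ so that $p$ and $\dot Z$ are over $B_\xi$. Then $R$ also has a name $\dot R$ over $B_\xi$, given by its definition.

The identity map on $B_\xi$ is an $n$-faithful embedding of a subset of $\A$ into $A$. If some extension of $p$ in $\Q(\A)$ forced the $\Sigma^1_n$ statement $\neg\sigma(\dot Z)$, then by Lemma~\ref{transfer} so would some extension of $p$ in $\Q(A)$, which is impossible. Hence for every $g$ extending $H$, the statement $\sigma(Z)$ remains true in $W[g]$, and so in $N$. The master condition $q_\xi$ forces $j(\dot Z)\cap V_\kappa=Z$, and the forcing does not change $V^N_{\kappa+1}$. So $q_\xi$ forces $\kappa\in j(\dot R)$. Thus $R\in\U$ for every such $g$, which means that $\kappa\setminus R\in I$. Every set outside $I$ therefore meets $R$, as required.
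\end{proof}

Theorems~\ref{subtle}, \ref{ineffable} and \ref{indescribable} together establish the Main Theorem.

\section{Further Observations}

The construction gives complete control over which sets of the ground model remain large. In particular, for any $S\in U$ it destroys the $\Pi^1_n$-indescribability of $\kappa\setminus S$ while preserving that of $S$.

\begin{corollary}
In each of the three models, a set $S\of\kappa$ from $V$ has the large cardinal property in question if and only if $S\in U$. Moreover, $\kappa$ is the least cardinal with that property.
\end{corollary}

\begin{proof}
The first statement holds because $\U$ is forced to extend $U$. A cardinal $\alpha<\kappa$ with the property would be Mahlo in $V$, and so a stage of forcing in $\P$. The system $\A_\alpha$ is a rich subset of itself, and it contains a genuine guard whose set is all of $\alpha$. Our arguments that genuine guards destroy the property used only richness, so $\alpha$ lacks the property after stage $\alpha$. The later forcing does not change $V_{\alpha+1}$.
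\end{proof}

Jensen and Kunen \cite{JK} proved that $\Diamond_\kappa$ holds at every subtle cardinal, and indeed it holds on the regular cardinals there. This is the upper limit for the results of \cite{DH}. In the spirit of the Laver diamond principles of \cite{Hamkins}, one may ask for a list that anticipates each set on a subtle or an ineffable set, and not merely on a stationary one. By Observation~\ref{diamond}, the theorem of Jensen and Kunen cannot be strengthened in this way.

\begin{corollary}
Relative to a measurable cardinal, it is consistent that $\kappa$ is ineffable and no list anticipates every subset of $\kappa$ on an ineffable set. The same holds with subtle in place of ineffable. \qed
\end{corollary}

Our proofs do not reach the higher orders of indescribability. Lemma~\ref{transfer} relies on the fact that a second-order witness involves only $\kappa$ many coordinates, whereas a third-order witness can involve the entire generic filter. Nor have we found suitable guards for the other ideals of this kind.

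\begin{question}
Can the $\Pi^m_n$-indescribable ideal be $\kappa^+$-saturated when $m\geq2$? Can the almost ineffable ideal, or the Ramsey ideal?
\end{question}

\begin{thebibliography}{BTW77}

\bibitem[AK90]{AK} C.~J. Ash and J.~F. Knight. Pairs of recursive structures. \emph{Ann. Pure Appl. Logic} 46 (1990), 211--234.

\bibitem[Bau75]{Baumgartner} J.~E. Baumgartner. Ineffability properties of cardinals I. In \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 109--130.

\bibitem[BTW77]{BTW} J.~E. Baumgartner, A.~D. Taylor and S.~Wagon. On splitting stationary subsets of large cardinals. \emph{J. Symbolic Logic} 42 (1977), 203--214.

\bibitem[Cod21]{Cody} B.~Cody. Large cardinal ideals. arXiv:2102.09591.

\bibitem[Cum10]{Cummings} J.~Cummings. Iterated forcing and elementary embeddings. In \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

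\bibitem[DH06]{DH} M.~D\v zamonja and J.~D. Hamkins. Diamond (on the regulars) can fail at any strongly unfoldable cardinal. \emph{Ann. Pure Appl. Logic} 144 (2006), 83--95.

\bibitem[Ham02]{Hamkins} J.~D. Hamkins. A class of strong diamond principles. arXiv:math/0211419.

\bibitem[Hau92a]{HauserDiamond} K.~Hauser. Indescribable cardinals without diamonds. \emph{Arch. Math. Logic} 31 (1992), 373--383.

\bibitem[Hau92b]{HauserOrder} K.~Hauser. The indescribability of the order of the indescribable cardinals. \emph{Ann. Pure Appl. Logic} 57 (1992), 45--91.

\bibitem[Hel10]{Hellsten} A.~Hellsten. Saturation of the weakly compact ideal. \emph{Proc. Amer. Math. Soc.} 138 (2010), 3323--3334.

\bibitem[JK69]{JK} R.~B. Jensen and K.~Kunen. Some combinatorial properties of $L$ and $V$. Manuscript, 1969.

\bibitem[JW85]{JW} T.~Jech and W.~H. Woodin. Saturation of the closed unbounded filter on the set of regular cardinals. \emph{Trans. Amer. Math. Soc.} 292 (1985), 345--356.

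\bibitem[Kun70]{Kunen} K.~Kunen. Some applications of iterated ultrapowers in set theory. \emph{Ann. Math. Logic} 1 (1970), 179--227.

\bibitem[L\'ev71]{Levy} A.~L\'evy. The sizes of the indescribable cardinals. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 205--218.

\bibitem[L\"uc12]{Lucke} P.~L\"ucke. $\Sigma^1_1$-definability at uncountable regular cardinals. \emph{J. Symbolic Logic} 77 (2012), 1011--1046.

\bibitem[Mag79]{Magidor} M.~Magidor. On the existence of nonregular ultrafilters and the cardinality of ultrapowers. \emph{Trans. Amer. Math. Soc.} 249 (1979), 97--111.

\end{thebibliography}

\end{document}
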